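\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The residue symbol as a Mayer--Vietoris boundary]{On the Tate--Beilinson residue symbol\\ as a Mayer--Vietoris boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling compared Beilinson's residue functional on Lie homology with two functionals on Hochschild and cyclic homology. We give a short proof of his theorem by showing that all three come from one iterated Mayer--Vietoris boundary in Connes' complex. No idempotents or explicit residue formulae are needed.
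\end{abstract}
\maketitle

Tate \cite{Tat68} obtained the residue of a $1$-form on a curve from an algebra of operators which is the sum of two ideals, $A=I^{+}+I^{-}$, and carries a trace on $I^{+}\cap I^{-}$. Given functions $f$ and $g$, one splits $f=f^{+}+f^{-}$ and finds
\[
\operatorname{res}f\,\mathrm{d}g=\operatorname{tr}[f^{+},g].
\]
In homological terms, one cuts a cycle into two halves and takes the boundary of one half. This is a Mayer--Vietoris boundary.

In dimension $n$ there are $n$ pairs of ideals, and the construction has three generalizations. Beilinson \cite{Bei80} arranges the ideals in a cube and inverts a differential in a spectral sequence, which gives a functional $\phi_{Beil}$ on Lie homology. Braunling \cite{Bra18} applies the same procedure to Hochschild homology to get $\phi_{HH}$. He also defines a functional $\phi_{C}$ on cyclic homology from the connecting maps of $n$ algebra extensions. The main theorem of \cite{Bra18} says that the three are compatible.\medskip

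\textbf{Aim:} Compare the three functionals without evaluating any of them.

\subsection{The results}

All terms in the following statement are defined in the text. In \cite[\S 5]{Bra18} cyclic homology is set up in characteristic zero, as the homology of Connes' complex. So part (1) is Braunling's theorem, with the signs made explicit, and part (2) is its form over an arbitrary field.

\begin{nonumtheorem}[Lie-to-Hochschild Comparison]
Let $A$ be a unital $n$-fold cubically decomposed algebra over a field $k$, with local units on all levels. Put $\mathfrak{g}:=A_{Lie}$ and $\kappa:=(-1)^{n(n-1)/2}$.
\begin{enumerate}
\item If $\operatorname{char}k=0$, the following diagram of canonical maps commutes.
\[
\xymatrix@R=0.16in@C=0.5in{
& H_{n}(\mathfrak{g},\mathfrak{g}) \ar[dl]_{I'} \ar[dr]^{\varepsilon} \\
H_{n+1}(\mathfrak{g},k) \ar[dddr]_{\phi_{Beil}} \ar[dr]^{\kappa\varepsilon'} & & HH_{n}(A) \ar[dl]_{\kappa I} \ar[dddl]^{\phi_{HH}} \\
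& HC_{n}(A) \ar[dd]_{\phi_{C}} \\
\\
& k
}
\]
\item For any $k$, let $K$ be Connes' complex of $A$, as in \S\ref{sec:complexes}. There is a canonical functional $\rho:H_{n}(K)\to k$ such that the diagram commutes with $H_{n}(K)$ and $\rho$ in place of $HC_{n}(A)$ and $\phi_{C}$, and $\phi_{C}$ is the composite of the projection $HC_{n}(A)\to H_{n}(K)$ with $\rho$.
\end{enumerate}
\end{nonumtheorem}

We define $\rho$ by performing Tate's cut $n$ times in $K$. The comparison then consists of two observations. Alternating sums turn a zig-zag in Beilinson's cube into a sequence of such cuts (Proposition \ref{prop:cube}). The lift which computes a connecting map in $\phi_{C}$ is itself one half of such a cut (Proposition \ref{prop:cyclic}). The rest of \S\S\ref{sec:tate}--\ref{sec:cyclic} recalls the functionals and checks that they are well defined. Beyond textbook facts we quote only Wodzicki's excision theorem, which is part of the definition of $\phi_{C}$.\medskip

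The proof in \cite{Bra18} goes through explicit formulae. It chooses commuting idempotents adapted to the ideals, takes a contracting homotopy of the cube from \cite{Bra14}, and evaluates $\phi_{HH}$ by induction. The result is matched with a Lie formula, obtained in \cite{Bra14} from an auxiliary spectral sequence, and with a separate inductive evaluation of $\phi_{C}$. None of these steps is needed here. Moreover, that argument treats the left-hand triangle on the image of $I'$, while ours treats all of $H_{n+1}(\mathfrak{g},k)$. Braunling and Wolfson \cite{BW19} later related these functionals to Keller's localization sequence.

Several ideas used below come from \cite{Bra18}. For $n=1$, the map $\rho$ is the snake lemma form of Tate's construction in \S 1 of that paper. Iterated connecting maps in multi-relative Lie homology are sketched as motivation in its \S 4. A Mayer--Vietoris sequence of coefficient bimodules is used in its \S 6.3, and multiplying every tensor factor by a projector occurs in its \S 7. What we add is the use of a single target complex, the two direct comparisons, and Lemma \ref{lem:trace} on the trace.

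\section{Tate's construction, iterated}\label{sec:tate}

\subsection{The algebras}

Let $k$ be any field and $n\geq1$.

\begin{definition}[\cite{Bei80}, \cite{Bra18}]
An \emph{$n$-fold cubically decomposed algebra} is an associative $k$-algebra $A$ with two-sided ideals $I_{i}^{\pm}$ satisfying $I_{i}^{+}+I_{i}^{-}=A$ for $1\leq i\leq n$, and a linear map $\tau:A^{0}\to k$ vanishing on $[A^{0},A]$. Here
\[
A^{n}:=A,\qquad A^{s-1}:=A^{s}\cap I_{s}^{+}\cap I_{s}^{-}.
\]
It has \emph{local units on all levels} if each of $A^{1},\ldots,A^{n}$ has local left units or local right units.
\end{definition}

An algebra has local left units if for each finite subset $S$ it contains an element $u$ with $ux=x$ for all $x\in S$; right units are analogous. From now on $A$ is as in the theorem. Since $A$ is unital, we can fix elements
\[
e_{i}\in I_{i}^{+}\qquad\text{with}\qquad1-e_{i}\in I_{i}^{-}.
\]
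They need not be idempotent, and they need not commute.

\subsection{Three complexes}\label{sec:complexes}

The following complexes live in degrees $r\geq0$ and equal $A$ in degree $0$. We write $b$ for each differential.

\begin{itemize}
\item The Hochschild complex $C_{r}:=A^{\otimes(r+1)}$, with its usual differential and homology $HH_{r}(A)$.

\item The shifted Chevalley--Eilenberg complex $L_{r}:=\bigwedge^{r+1}\mathfrak{g}$, with homology $H_{r+1}(\mathfrak{g},k)$ and
\[
b(a_{0}\wedge\cdots\wedge a_{r})=\sum\nolimits_{i<j}(-1)^{i+j}[a_{i},a_{j}]\wedge a_{0}\wedge\cdots\widehat{a_{i}}\cdots\widehat{a_{j}}\cdots\wedge a_{r}.
\]

\item Connes' complex $K_{r}:=C_{r}/(1-t)$, where $t$ is the signed cyclic permutation. In characteristic $2$ we also divide $K_{1}$ by the cycles $a\otimes a$. Thus we always have $K_{1}=\bigwedge^{2}A$, with $b(x\wedge y)=[x,y]$.
\end{itemize}

Let $I:C\to K$ be the projection. The groups $H_{r}(\mathfrak{g},\mathfrak{g})$ are computed by $\mathfrak{g}\otimes\bigwedge^{\bullet}\mathfrak{g}$, where the sign of the differential is fixed by $a_{0}\otimes a_{1}\mapsto[a_{0},a_{1}]$. This complex has standard chain maps to $C$ and to $L$ (cf.\ \cite[\S 1.3, Ch.~10]{Lod92}):
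\begin{align*}
\varepsilon(a_{0}\otimes a_{1}\wedge\cdots\wedge a_{r})&:=\sum\nolimits_{g\in\mathfrak{S}_{r}}\operatorname{sgn}(g)\,a_{0}\otimes a_{g(1)}\otimes\cdots\otimes a_{g(r)},\\
I'(a_{0}\otimes a_{1}\wedge\cdots\wedge a_{r})&:=(-1)^{r}a_{0}\wedge\cdots\wedge a_{r}.
\end{align*}
The subgroup $\mathfrak{S}_{r}$ represents the cosets of the cyclic group in $\mathfrak{S}_{r+1}$, so $I\varepsilon$ is skew-symmetric in $a_{0},\ldots,a_{r}$. It vanishes if $a_{r-1}=a_{r}$, so it is alternating. Hence there is a unique map $\varepsilon':L\to K$ with
\begin{equation}
\varepsilon'I'=I\varepsilon,\label{eq:square}
\end{equation}
and it is a chain map because $I'$ is surjective on chains. Up to sign, it is the map of Loday and Quillen \cite{LQ84} for $1\times1$ matrices.

For an ideal $J\subseteq A$ put $C(J)_{r}:=J\otimes A^{\otimes r}$. Let $L(J)\subseteq L$ and $K(J)\subseteq K$ be spanned by the wedges and tensors with at least one factor in $J$. These are subcomplexes, equal to $J$ in degree $0$. The maps $I$ and $\varepsilon'$ are the identity in degree $0$, and they send $C(J)$ and $L(J)$ into $K(J)$.

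For $a\in A$, let $E_{a}$ act on $L$ and $K$ by multiplying \emph{every} factor by $a$ on the left, and on $C$ by multiplying only the factor $a_{0}$ on the left. These linear operators need not commute with $b$. We abbreviate $E_{i}:=E_{e_{i}}$.

\begin{lemma}\label{lem:split}
Let $X$ be $C$, $L$ or $K$. Then $E_{i}$ preserves $X(J)$ for every ideal $J$, and
\[
E_{i}X\subseteq X(I_{i}^{+}),\qquad(1-E_{i})X\subseteq X(I_{i}^{-}).
\]
\end{lemma}

\begin{proof}
The first two claims are clear. For the third, write each factor on which $E_{i}$ acts as $a_{j}=e_{i}a_{j}+(1-e_{i})a_{j}$ and expand.
\end{proof}

\subsection{The Mayer--Vietoris functional}

Define subcomplexes of $K$ by
\[
K^{n}:=K,\qquad K^{s,\pm}:=K^{s}\cap K(I_{s}^{\pm}),\qquad K^{s-1}:=K^{s,+}\cap K^{s,-}.
\]
Lemma \ref{lem:split} gives $K^{s}=K^{s,+}+K^{s,-}$. So we have exact sequences of complexes $0\to K^{s-1}\to K^{s,+}\oplus K^{s,-}\to K^{s}\to0$, with boundary maps
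\begin{equation}
m_{s}:H_{s}(K^{s})\longrightarrow H_{s-1}(K^{s-1}),\qquad[z]\longmapsto[bx^{+}].\label{eq:mv}
\end{equation}
Here $z=x^{+}+x^{-}$ is \emph{any} splitting with $x^{\pm}\in K^{s,\pm}$. For instance, one may take $x^{+}=E_{s}z$.

\begin{definition}
We put $\rho:=\tau\circ m_{1}\circ\cdots\circ m_{n}:H_{n}(K)\to k$.
\end{definition}

For this to make sense, $\tau$ must descend from $K_{0}^{0}=A^{0}$ to $H_{0}(K^{0})$. The same fact is needed to define $\phi_{Beil}$. It is stated without proof in \cite[\S 3.1]{Bra18}. We prove it here, since it can fail without local units (Example \ref{ex:units}).

\begin{lemma}\label{lem:trace}
The functional $\beta:=\tau b$ vanishes on $W:=K_{1}^{0}=\bigcap_{i,\pm}(I_{i}^{\pm}\wedge A)$.
\end{lemma}

\begin{proof}
Put $W_{s}:=W\cap(A^{s}\wedge A)$. Then $W_{n}=W$, and $\beta(W_{0})=0$ because $\tau$ kills $[A^{0},A]$. Assume $\beta(W_{s-1})=0$. We may suppose that $A^{s}$ has local left units, as passing to the opposite algebra only changes the sign of $\beta$. For $p,q\in A$ define
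\[
D_{p,q}(x\wedge y):=qx\wedge yp+xp\wedge qy,\qquad D_{q}(x\wedge y):=qx\wedge y+x\wedge qy.
\]
Like $E_{p}$, these operators preserve $J\wedge A$ for every ideal $J$, and hence preserve $W$. Expanding the commutators gives $bD_{pq}w-bD_{p,q}w=[p,q\cdot b(w)]$. So $\beta D_{pq}=\beta D_{p,q}$ on $W$.

Write $A^{s}=J^{+}+J^{-}$ with $J^{\pm}:=A^{s}\cap I_{s}^{\pm}$. If $p,q\in J^{+}$, then $D_{p,q}$ and $E_{p}$ map $W$ into $W_{s-1}$, because $W\subseteq I_{s}^{-}\wedge A$. The same holds for $p,q\in J^{-}$. If $p\in J^{\pm}$ and $q\in J^{\mp}$, then $pq\in A^{s-1}$, so $D_{pq}$ maps $W$ into $W_{s-1}$. Every element of $A^{s}$ is a product of two elements of $A^{s}$, and $D_{a}$ is linear in $a$. We conclude that on $W$
\begin{equation}
\beta D_{a}=0\quad(a\in A^{s}),\qquad\beta E_{p}=0\quad(p\in J^{\pm}).\label{eq:kill}
\end{equation}

Now let $w=\sum x_{j}\wedge y_{j}\in W_{s}$ with $x_{j}\in A^{s}$. Choose a left unit $u=p+q$ for the $x_{j}$, with $p\in J^{+}$ and $q\in J^{-}$. Then
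\[
0=E_{1-u}w=w-D_{u}w+E_{p}w+E_{q}w+D_{p}D_{q}w-D_{pq}w,
\]
and Eq.~\ref{eq:kill} gives $\beta(w)=0$.
\end{proof}

\section{The cube construction}\label{sec:cube}

\subsection{The Lie and Hochschild functionals}

We recall $\phi_{Beil}$ and $\phi_{HH}$ together, following \cite[\S 3.1, \S 5.1]{Bra18}. Let $(X,f)$ be $(L,\varepsilon')$ or $(C,I)$.

For a word $\sigma\in\{+,-,0\}^{n}$, let $X^{\sigma}$ be the intersection over $i$ of $X(I_{i}^{+})$, $X(I_{i}^{-})$ or $X(I_{i}^{+})\cap X(I_{i}^{-})$, according as $\sigma_{i}$ is $+$, $-$ or $0$. Put $T^{0}:=X$. For $1\leq p\leq n+1$, let $T^{p}$ be the direct sum of the $X^{\sigma}$ over the words with $p-1$ zeros. Write $\sigma[i]$ for $\sigma$ with its $i$-th letter replaced by $0$. For a word $\gamma$ without zeros, write $\chi(\gamma)=\pm1$ for the product of its letters. The maps $\partial:T^{p}\to T^{p-1}$ are
\begin{align*}
(\partial\theta)_{\sigma}&:=\sum\nolimits_{i:\,\sigma_{i}\neq0}(-1)^{\#\{j>i\,\mid\,\sigma_{j}=0\}}\,\theta_{\sigma[i]}&&(p\geq2),\\
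\partial\theta&:=\sum\nolimits_{\gamma\in\{\pm\}^{n}}\chi(\gamma)\,\theta_{\gamma}&&(p=1).
\end{align*}
They commute with $b$.

\begin{lemma}[Beilinson]\label{lem:exact}
The sequence $0\to T^{n+1}\to\cdots\to T^{1}\to T^{0}\to0$ is exact.
\end{lemma}

\begin{proof}
We prove this with $X$ replaced by any graded subspace $V$ stable under the $E_{i}$, and $X^{\sigma}$ by $V\cap X^{\sigma}$. We use induction on the number of pairs of ideals. With no pairs, the sequence is the identity of $V$. Put $V^{\pm}:=V\cap X(I_{n}^{\pm})$ and $V^{0}:=V^{+}\cap V^{-}$; these are again stable. Sorting words by their last letter shows that $T^{\geq1}$ is the cone of the diagonal map
\[
T'(V^{0})\longrightarrow T'(V^{+})\oplus T'(V^{-}),
\]
where $T'$ denotes $T^{\geq1}$ for the first $n-1$ pairs. By induction these three complexes resolve $V^{0}$ and $V^{\pm}$. The sequence $0\to V^{0}\to V^{+}\oplus V^{-}\to V\to0$, given by the diagonal and the difference, is exact by Lemma \ref{lem:split}. So the cone resolves $V$.
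\end{proof}

Hence the spectral sequence of the bicomplex $T$ which starts with $b$-homology converges to zero. Its last differential $d_{n+1}$ is a bijection from a subspace of $H_{0}(T^{n+1})$ to a quotient of $H_{n}(X)$. The functional $\phi:=\tau\circ d_{n+1}^{-1}$ on $H_{n}(X)$ is $\phi_{Beil}$ for $X=L$, and $\phi_{HH}$ for $X=C$.\footnote{Beilinson's bicomplex has one more row, coming from $\bigwedge^{0}\mathfrak{g}=k$. It splits off, since the differential $\mathfrak{g}\to k$ is zero.} The trace is defined on $H_{0}(T^{n+1})$ by Lemma \ref{lem:trace}, since $f(T^{n+1})\subseteq K^{0}$.

Concretely, let $z\in X_{n}$ be a cycle. By Lemma \ref{lem:exact} we can successively choose $\theta^{p}\in T_{n+1-p}^{p}$ with
\begin{equation}
\partial\theta^{1}=z,\qquad\partial\theta^{p+1}=b\theta^{p}\quad(1\leq p\leq n).\label{eq:zigzag}
\end{equation}
By its definition, with the sign convention of \cite[\S 5.1]{Bra18}, $d_{n+1}$ sends the class of $\theta^{n+1}$ to the class of $z$. Thus $\phi[z]=\tau(\theta^{n+1})$.

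\subsection{First comparison}

Think of the words $\sigma$ as the orthants of $\mathbf{R}^{n}$ and their faces. The next proof adds them up to half-spaces of $\mathbf{R}^{s}$, whose boundary is $\mathbf{R}^{s-1}$.

\begin{proposition}\label{prop:cube}
We have $\rho\circ\varepsilon'=\kappa\,\phi_{Beil}$ and $\rho\circ I=\kappa\,\phi_{HH}$.
\end{proposition}

\begin{proof}
Take $z$ and $\theta^{p}$ as in Eq.~\ref{eq:zigzag}. A word $\sigma$ determines $p$, so we write $\theta_{\sigma}$ for $\theta_{\sigma}^{p}$. Put
\[
z_{s}:=\sum\nolimits_{\gamma\in\{\pm\}^{s}}\chi(\gamma)\,\theta_{\gamma0\ldots0}\in X_{s}\qquad(0\leq s\leq n),
\]
so that $z_{n}=z$ and $z_{0}=\theta^{n+1}$. For $s\geq1$, split this sum as $z_{s}=x_{s}^{+}+x_{s}^{-}$ according to the last letter of $\gamma$. Then $f(x_{s}^{\pm})\in K^{s,\pm}$. For $\gamma\in\{\pm\}^{s-1}$, Eq.~\ref{eq:zigzag} reads
\[
b\,\theta_{\gamma{+}0\ldots0}=(-1)^{n-s}\Big(\theta_{\gamma00\ldots0}+\sum\nolimits_{i<s}\theta_{\gamma[i]{+}0\ldots0}\Big).
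\]
Multiply by $\chi(\gamma)$ and sum over $\gamma$. The term indexed by $i$ does not depend on $\gamma_{i}$, so it cancels. This leaves
\[
bx_{s}^{+}=(-1)^{n-s}z_{s-1}.
\]
In particular every $z_{s}$ is a cycle, and $m_{s}[fz_{s}]=(-1)^{n-s}[fz_{s-1}]$ by Eq.~\ref{eq:mv}. The product of these signs is $\kappa$, so $\rho[fz]=\kappa\,\tau(\theta^{n+1})=\kappa\,\phi[z]$.
\end{proof}

\section{The cyclic construction}\label{sec:cyclic}

\subsection{The cyclic functional}

For a possibly non-unital algebra $B$, let $CC(B)$ be the complex computing $HC_{\ast}(B)$. In characteristic zero we take Connes' complex. Otherwise we take the total complex of the cyclic bicomplex \cite[\S 2.1]{Lod92}, whose entries are tensor powers of $B$. We again call the differential $b$. For $B\subseteq A$ there is a natural chain map $\pi:CC(B)\to K$, which in the second case is the projection from the first column. In characteristic zero, $\pi:CC(A)\to K$ is the identity.

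We recall $\phi_{C}$ from \cite[\S 6.3]{Bra18}. Splitting $a\in A^{s}$ as $a^{+}+a^{-}$ with $a^{\pm}\in A^{s}\cap I_{s}^{\pm}$ determines $a^{+}$ modulo $A^{s-1}$. This gives a map
\[
\Lambda:A^{s}\longrightarrow A^{s}/A^{s-1},\qquad a\longmapsto a^{+}\equiv e_{s}a.
\]
It is an algebra homomorphism, since $e_{s}a(1-e_{s})a'\in A^{s-1}$. Let $R^{s-1}$ be the kernel of the quotient map $CC(A^{s})\to CC(A^{s}/A^{s-1})$. It is spanned by the tensors with a factor in $A^{s-1}$. With $\delta$ the connecting map, we obtain
\begin{equation}
HC_{s}(A^{s})\overset{\Lambda}{\longrightarrow}HC_{s}(A^{s}/A^{s-1})\overset{\delta}{\longrightarrow}H_{s-1}(R^{s-1}).\label{eq:step}
\end{equation}

Wodzicki's excision theorem \cite[Thm.~3.1, Cor.~4.5]{Wod89} says that if an ideal $J\subseteq B$ has local left or right units, then the inclusion of $CC(J)$ in $\ker(CC(B)\to CC(B/J))$ is a quasi-isomorphism. For $s\geq2$ this identifies the target of Eq.~\ref{eq:step} with $HC_{s-1}(A^{s-1})$. For $s=1$ the target is $A^{0}/[A^{0},A^{1}]$, on which $\tau$ is already defined. One sets
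\[
\phi_{C}:=\tau\circ(\delta\Lambda)\circ\cdots\circ(\delta\Lambda):HC_{n}(A)\longrightarrow k.
\]

\subsection{Second comparison}

\begin{proposition}\label{prop:cyclic}
We have $\phi_{C}=\rho\circ\pi$.
\end{proposition}

\begin{proof}
The map $\pi$ sends $CC(A^{s})$ into $K^{s}$ and $R^{s-1}$ into $K^{s-1}$. It is compatible with the inclusion $CC(A^{s-1})\subseteq R^{s-1}$, and it is the identity on $A^{0}$ in degree $0$. So it suffices to show that $\pi\delta\Lambda=m_{s}\pi$ on $HC_{s}(A^{s})$.

Let $z\in CC_{s}(A^{s})$ be a cycle, and let $\tilde{z}$ be obtained by multiplying every factor by $e_{s}$ on the left. Then $\tilde{z}$ lifts $\Lambda z$, so $\delta\Lambda[z]=[b\tilde{z}]$. Since $\pi\tilde{z}=E_{s}\pi z$, Eq.~\ref{eq:mv} gives
\[
\pi\delta\Lambda[z]=[bE_{s}\pi z]=m_{s}[\pi z].\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Comparison Theorem]
In (2), the upper square is Eq.~\ref{eq:square}, the two triangles are Proposition \ref{prop:cube}, and the last claim is Proposition \ref{prop:cyclic}. In characteristic zero $\pi$ is the identity, so (1) follows.
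\end{proof}

\section{Formulae and reciprocity}

The explicit formulae and the reciprocity law of \cite{Bra18} now follow from the comparison.

\begin{corollary}\label{cor:formula}
For every Lie cycle $z\in\bigwedge^{n+1}\mathfrak{g}$ we have
\[
\phi_{Beil}[z]=\kappa\,\tau(bE_{1}\,bE_{2}\cdots bE_{n}\,z).
\]
The functional $\phi_{HH}$ is induced by $a_{0}\otimes\cdots\otimes a_{n}\mapsto\tau([e_{1},a_{1}]\cdots[e_{n},a_{n}]\,a_{0})$.
\end{corollary}

\begin{proof}
Let $(X,f)$ be as in \S\ref{sec:cube} and let $y_{n}\in X_{n}$ be a cycle. Put $y_{s-1}:=bE_{s}y_{s}=-b(1-E_{s})y_{s}$. By Lemma \ref{lem:split} and descending induction, $y_{s}$ lies in $X(I_{i}^{\pm})$ for all $i>s$, and $m_{s}[fy_{s}]=[fy_{s-1}]$. So $\phi[y_{n}]=\kappa\,\tau(y_{0})$ by Proposition \ref{prop:cube}. For $X=L$ this is the first claim. For $X=C$ we may replace $bE_{s}$ on cycles by $bE_{s}-E_{s}b$, which sends
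\[
a_{0}\otimes\cdots\otimes a_{s}\longmapsto(-1)^{s-1}[e_{s},a_{s}]a_{0}\otimes a_{1}\otimes\cdots\otimes a_{s-1}.
\]
The product of these signs is again $\kappa$.
\end{proof}

If the $e_{i}$ are commuting idempotents, the second formula is that of \cite[\S 5.1]{Bra18}, sign included. The formula for $\phi_{Beil}$ in \cite{Bra14} is restricted to the image of $I'$; the one above is not.

\begin{corollary}[{Cube Reciprocity Law, \cite[\S 7]{Bra18}}]
Let $P^{\pm}\in I_{i}^{\pm}$ be idempotents with $P^{+}+P^{-}=1$, and let $P$ be one of them. If $B\subseteq A$ is a subalgebra with $BPA\subseteq PA$, then $\phi_{C}$ vanishes on the image of $HC_{n}(B)$, and hence on the image of $HH_{n}(B)$.
\end{corollary}

\begin{proof}
First, $\rho$ kills every cycle in $K(I_{i}^{\pm})$. Indeed, the operators $bE_{s}$ preserve this subcomplex, so the cycle reaching $m_{i}$ lies in $K^{i,\pm}$, and Eq.~\ref{eq:mv} sends it to zero. Next, $PaP=aP$ for $a\in B$, so $a\mapsto aP$ is an algebra homomorphism $B\to A$. It sends a cycle $z\in CC_{n}(B)$ to a cycle $z'$. Now $\pi z'$ lies in one of the subcomplexes $K(I_{i}^{\pm})$, and $\pi z-\pi z'$ lies in the other.
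\end{proof}

\section{On the hypotheses}

Local units were used only to define the functionals, namely in Lemma \ref{lem:trace} and for excision.

\begin{example}[no local units]\label{ex:units}
Let $A=k\langle x,y\rangle$ and $n=2$, with $I_{1}^{+}=(x)$, $I_{2}^{+}=(y)$ and $I_{1}^{-}=I_{2}^{-}=A$. Then $[A^{0},A]$ involves only words of length at least $3$, so the coefficient of $xy$ is an admissible trace $\tau$. But $x\wedge y\in K_{1}^{0}$ and $\tau[x,y]=1$. So Lemma \ref{lem:trace} fails for this algebra.
\end{example}

\begin{example}[no idempotents, no lifts]
The algebra $k[x]$ with $n=1$, $I_{1}^{+}=(x)$ and $I_{1}^{-}=(1-x)$ satisfies the hypotheses of the theorem, but $e_{1}$ cannot be chosen idempotent. Also, $I'$ need not be surjective on homology. For $A=M_{2}(k)$ in characteristic zero one has $H_{2}(\mathfrak{g},\mathfrak{g})=0$ and $H_{3}(\mathfrak{g},k)\neq0$.
\end{example}

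\begin{remark}[positive characteristic]
By part (2), the identity $\phi_{Beil}I'=\phi_{HH}\varepsilon$ and the right-hand triangle of part (1) hold over every field. If $\operatorname{char}k>\max(n,2)$, the first $n$ rows of the cyclic bicomplex resolve $K_{0},\ldots,K_{n-1}$. Then $\pi:HC_{n}(A)\to H_{n}(K)$ is bijective, and all of part (1) holds. For the remaining characteristics we do not claim an arrow $H_{n+1}(\mathfrak{g},k)\to HC_{n}(A)$, and there need not be one. Take $\operatorname{char}k=2$, $n=1$ and $A=k[x]$. The class of $x\otimes x$ in $H_{1}(\mathfrak{g},\mathfrak{g})$ is killed by $I'$, while its image $x\,\mathrm{d}x$ in $HC_{1}(A)=\Omega_{A/k}^{1}/\mathrm{d}A$ is non-zero. This is why part (2) has $H_{n}(K)$ in the middle.
\end{remark}

\end{document}
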